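\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{A Short Proof of the Free Boundary Characterisation\\ of the Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gassiat, Oberhauser and Zou showed that, for Markov processes in duality, the Skorokhod embedding problem is solved optimally by the hitting time of the contact set of a space-time obstacle problem. Their proof builds on Rost's embedding theorems. We give a short proof, under the same assumptions, which uses no embedding theorem and no optimal stopping theory. The dynamic programming recursion for the obstacle problem yields a randomised solution. Two comparisons of potentials then show that this solution stops neither after nor before it reaches the contact set.
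\end{abstract}

\section{Introduction}
Let $X$ be a Markov process with state space $E$, and let $\mu,\nu$ be measures on $E$. The Skorokhod embedding problem asks for a stopping time $T$ such that
\[
X_0\sim\mu\quad\Longrightarrow\quad X_T\sim\nu .
\]
For linear Brownian motion, Root \cite{Root} found a solution which is the hitting time of a barrier by $(t,X_t)$. For one-dimensional diffusions, this barrier was identified as a free boundary by PDE methods in \cite{CW,GOR} and by optimal stopping in \cite{COT}. See also \cite{BCGH} for a time-reversal argument for random walks, and \cite{BCH} for existence and optimality by optimal transport.

For general transient processes, Rost \cite{Rost71,Rost76} constructed an optimal solution which may be randomised and is almost the hitting time of a barrier. Gassiat, Oberhauser and Zou \cite{GOZ} proved that, under a duality assumption, it is exactly the hitting time of the contact set of a r\'eduite. We know of no other proof in this generality. Theirs starts from Theorems 1 and 3 of \cite{Rost76}, which supply the optimal time, its relation to the r\'eduite and, by path swapping, a first barrier. A continuity property of the semigroup, obtained from the Dunford--Pettis theorem, removes the randomisation. Finally the first barrier is compared with the contact set, using the embedding theorem of \cite{Rost71}.

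\paragraph{Contribution.}
We prove the full theorem of \cite{GOZ} from Mazur's lemma and four textbook facts of potential theory, listed in Section~\ref{sec:notation}. Rost's theorems are not used, and the contact set is the only barrier that appears. There are three simplifications.
\begin{enumerate}
\item The increments of the dynamic programming recursion are the occupation densities of an explicit killing rule. One weak limit gives the embedding, its optimality and the formula for the r\'eduite together.
\item Path swapping is replaced by the minimality of the r\'eduite: a solution that stops outside the contact set could be delayed, and the delay would produce a smaller excessive majorant.
\item Continuity of the semigroup is replaced by the fact that a monotone function has countably many jumps.
\end{enumerate}
Several ingredients come from earlier work. The plan of trapping a randomised solution between two hitting times is that of \cite{Rost76,GOZ}. The recursion appears in \cite[Corollary 3.7]{GOZ}, and is a form of the filling scheme used by Rost. Lemma~\ref{lem:compact} is an elementary variant of Baxter--Chacon compactness \cite{BC}. Lemma~\ref{lem:shake} is the ``shaking'' lemma of Chacon \cite{Chacon} and \cite[Lemma 4.2]{GOZ}, with a shorter proof. Proposition~\ref{prop:upper} uses Hunt's formula as in \cite[Lemma 4.6]{GOZ}, but compares two times that are already ordered and so needs no embedding theorem. The factor $\lambda<1$ in Proposition~\ref{prop:lower} is a standard device in the theory of r\'eduites, see \cite{EK}.

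\paragraph{Outline.}
Section~\ref{sec:notation} fixes the setting, Section~\ref{sec:main} states the theorem, and Section~\ref{sec:proof} proves it.

\section{Notations and assumptions}\label{sec:notation}
We use the terminology of \cite{BG}. The space $E$ is locally compact with countable base, and $X$ is a standard process on $E$ with filtration $(\mathcal F_t)$, shifts $\theta_t$, cemetery $\Delta$ and lifetime $\zeta$. We set $X_\infty=\Delta$, and functions vanish at $\Delta$ unless stated otherwise. The semigroup is $(P_t)$, the potential kernel is $U=\int_0^\infty P_t\dd t$, and $\mu P_S=\P^\mu(X_S\in\cdot\,;\,S<\zeta)$. For a Borel set $B$ we write
\[
T_B=\inf\{t>0:X_t\in B\},\qquad P_B=P_{T_B},\qquad B^r=\{x:\P^x(T_B=0)=1\}.
\]

\paragraph{Duality.} The standing assumption is that of \cite{GOZ}. Operators of the dual process act on functions from the right.

\begin{assumption}\label{asn}
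There are a standard process $\h X$ with semigroup $(\h P_t)$ and a $\sigma$-finite measure $\xi$ such that, for all $t>0$, $x\in E$ and measurable $\varphi,\psi\ge0$,
\[
\int (P_t\varphi)\,\psi\dd\xi=\int\varphi\,(\psi\h P_t)\dd\xi,\qquad P_t(x,\cdot)\ll\xi,\qquad \h P_t(\cdot,x)\ll\xi .
\]
\end{assumption}

The prefix ``co'' refers to $\h X$, and ``a.e.'' on $E$ refers to $\xi$. The two semigroups have a common Borel density $p_t(x,y)$ satisfying the Chapman--Kolmogorov equation \cite{GS,W}. Put $u=\int_0^\infty p_t\dd t$. Then $\eta\h U(y)=\int\eta(\mathrm dx)\,u(x,y)$ is a coexcessive density of the measure $\eta U$. We use the following classical facts, in which $B$ is a Borel set.
\begin{enumerate}
\item[(P1)] Coexcessive functions $v,w$ are Borel and cofinely continuous, so $\{v\le w\}$ is cofinely closed. If $v\le w$ a.e., then $v\le w$ everywhere \cite[Chapters II and V]{BG}.
\item[(P2)] Hunt's switching formula: $(\eta P_B)\h U=(\eta\h U)\h P_B$ \cite[VI.1.16]{BG}. If $B$ is cofinely closed, then the measures $\h P_B(\cdot,y)$ are carried by $B$ \cite[I.11.4]{BG}.
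\item[(P3)] The set $B\setminus B^r$ is semipolar \cite[II.3.3]{BG}. The fine and cofine closures of $B$ differ by a semipolar set \cite[VI.1.19, VI.1.25]{BG}. In particular, $B^r\setminus B$ is semipolar if $B$ is cofinely closed.
\item[(P4)] If $\eta U=\eta'U$ and this measure is $\sigma$-finite, then $\eta=\eta'$ \cite[(2.12)]{Getoor}.
\end{enumerate}
The space-time semigroup of $\h X$ is $(g\h Q_s)(t,\cdot)=g(t-s,\cdot)\h P_s$. Thus a universally measurable $g:\R\times E\to[0,\infty]$ is $\h Q$-excessive if $g\h Q_s\le g$ for all $s>0$ and $g\h Q_s\to g$ as $s\downarrow0$.

\paragraph{Stopping times and potentials.}
Fix a measure $\mu$ with $\mu U$ $\sigma$-finite. Then $\mu$ is $\sigma$-finite too, because $U\varphi>0$ on $E$ whenever $\varphi>0$. ``Almost surely'' refers to $\P^\mu$. Stopping times may be randomised, that is, they may also depend on an independent uniform variable $z\in[0,1]$ known at time $0$. The strong Markov property extends to such times by Fubini's theorem.

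For a stopping time $S$ put
\[
v_S:=\mu P_S\h U,\qquad\text{so that}\qquad \int_Bv_S\dd\xi=\E^\mu\int_S^\infty\ind_B(X_t)\dd t\le\mu U(B).
\]
In particular $v_S$ is finite a.e., and for $S\le S'$
\begin{equation}\label{eq:occ}
\int_B(v_S-v_{S'})\dd\xi=\E^\mu\int_S^{S'}\ind_B(X_t)\dd t .
\end{equation}
Taking $B$ arbitrary and then $B=E$, and using (P1), we obtain
\begin{equation}\label{eq:order}
S\le S'\ \Longrightarrow\ v_S\ge v_{S'},\quad\text{with equality only if } S\wedge\zeta=S'\wedge\zeta\text{ a.s.}
\end{equation}
The strong Markov property, together with the Chapman--Kolmogorov equation and (P2) respectively, gives
\begin{equation}\label{eq:shift}
v_{S+s}=v_S\h P_s,\qquad v_{S+T_B\circ\theta_S}=v_S\h P_B .
\end{equation}

\section{A free boundary characterisation}\label{sec:main}
\begin{definition}
A \emph{Root barrier} is a set $R\subset\R_+\times E$, nearly Borel for the space-time process, whose sections $R_t=\{x:(t,x)\in R\}$ increase with $t$. Its hitting time is $T_R=\inf\{t>0:X_t\in R_t\}$.
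\end{definition}

\begin{definition}
Let $\G$ be the set of $\h Q$-excessive functions $g$ such that $g(t,\cdot)\ge\mu\h U$ for $t\le0$ and $g(t,\cdot)\ge\nu\h U$ for $t>0$. The \emph{r\'eduite} is the pointwise infimum $f^{\mu,\nu}=\inf_{g\in\G}g$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.6]{GOZ}}]\label{thm:main}
Let Assumption~\ref{asn} hold. Let $\mu,\nu$ be measures with $\sigma$-finite potentials such that $\mu U\ge\nu U$ and $\nu$ charges no semipolar set. Then there is a Root barrier $R$ with $\mu P_{T_R}=\nu$ and the following properties.
\begin{enumerate}
\item $f^{\mu,\nu}(t,x)=\mu P_{t\wedge T_R}\h U(x)$ for all $t\ge0$ and $x\in E$.
\item If $S$ is a stopping time with $\mu P_S=\nu$, then $\mu P_{t\wedge T_R}U(B)\le\mu P_{t\wedge S}U(B)$ for all $t\ge0$ and Borel $B$. If equality holds for all $t$ and $B$, then $S\wedge\zeta=T_R\wedge\zeta$ a.s.
\item One can take $R=\{(t,x)\in\R_+\times E: f^{\mu,\nu}(t,x)=\nu\h U(x)\}$.
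\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Write $a=\mu\h U$, $b=\nu\h U$ and $f=f^{\mu,\nu}$. By (P1), $a\ge b$ everywhere. For a stopping time $S$ define
\[
g_S(t,\cdot):=v_{t^+\wedge S},\qquad t\in\R .
\]
The argument has two parts.
\begin{description}
\item[Existence.] We construct a randomised stopping time $S$ with $\mu P_S=\nu$ and $g_S=f$.
\item[Free boundary characterisation.] We show that every such $S$ agrees, up to the lifetime, with the hitting time of the contact set.
\end{description}

\subsection{Existence}
The first lemma turns stopping times into excessive majorants.

\begin{lemma}\label{lem:exc}
For every stopping time $S$, the function $g_S$ is Borel, $\h Q$-excessive and non-increasing in $t$. It equals $a$ for $t\le0$, and $g_S(t,\cdot)\ge v_S$ for all $t$. In particular, $g_S\in\G$ if $\mu P_S=\nu$.
\end{lemma}
\begin{proof}
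We have $g_S(t,y)=\E^\mu[u(X_{t^+\wedge S},y)]$, which is Borel by Fubini's theorem. For $s>0$,
\[
t^+\wedge S\ \le\ \big((t-s)^+\wedge S\big)+s\ \le\ (t^+\wedge S)+s .
\]
By \eqref{eq:order} and \eqref{eq:shift} this gives $g_S(t,\cdot)\ge(g_S\h Q_s)(t,\cdot)\ge g_S(t,\cdot)\h P_s$. The last term tends to $g_S(t,\cdot)$ as $s\downarrow0$, because $g_S(t,\cdot)$ is coexcessive. The other claims follow from \eqref{eq:order} and $v_0=a$.
\end{proof}

The second lemma produces a stopping time from approximate survival probabilities.

\begin{lemma}\label{lem:compact}
Let $Z^n$ be progressive $[0,1]$-valued processes with $Z^n_{s+2^{-n}}\le Z^n_s$ for all $s\ge0$. Then there are convex combinations $Y^n$ of $Z^n,Z^{n+1},\dots$ and a randomised stopping time $S$ such that, whenever $t\ge0$ and $\mu U(B)<\infty$,
\[
\E^\mu\int_0^tY^n_s\,\ind_B(X_s)\dd s\ \longrightarrow\ \E^\mu\int_0^{t\wedge S}\ind_B(X_s)\dd s .
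\]
\end{lemma}
\begin{proof}
Let $\mu'$ be a finite measure equivalent to $\mu$. The $Z^n$ are bounded in the Hilbert space $L^2(\mathrm e^{-s}\mathrm ds\otimes\P^{\mu'})$ over the progressive $\sigma$-algebra. By weak compactness and Mazur's lemma, some convex combinations $Y^n$ of $Z^n,Z^{n+1},\dots$ converge almost everywhere to a progressive $[0,1]$-valued process $Z$.

Almost surely, $Z_{s+h}\le Z_s$ for all dyadic $h>0$ and almost all $s$. The continuous functions $s\mapsto\varepsilon^{-1}\int_s^{s+\varepsilon}Z_r\dd r$ are then non-increasing. Letting $\varepsilon\downarrow0$, we see that $s\mapsto Z_s$ agrees almost everywhere with a non-increasing function. Define the randomised stopping time
\[
S=\inf\Big\{t>0:\int_0^t\ind_{\{Z_s\le z\}}\dd s>0\Big\}.
\]
Almost surely, for every $z$, we have $\ind_{\{s<S\}}=\ind_{\{Z_s>z\}}$ for almost all $s$. Integrating over $z$ gives $\E^\mu\int_0^{t\wedge S}\ind_B(X_s)\dd s=\E^\mu\int_0^tZ_s\ind_B(X_s)\dd s$. The claim follows by dominated convergence.
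\end{proof}

\begin{proposition}\label{prop:exist}
There is a randomised stopping time $S$ with $\mu P_S=\nu$ and $g_S=f$.
\end{proposition}
\begin{proof}
Fix $h=2^{-n}$ and set
\[
f_0=a,\qquad f_{k+1}=\max(f_k\h P_h,\,b).
\]
By induction, $b\le f_{k+1}\le f_k\le a$, and $f_k\le g(kh,\cdot)$ for every $g\in\G$. The increments $m_k=f_k-f_{k+1}$ are defined a.e. Since $y\mapsto\max(y,b)$ is non-decreasing and $1$-Lipschitz,
\[
0\le m_0\le a-a\h P_h,\qquad 0\le m_k\le m_{k-1}\h P_h\quad(k\ge1)\qquad\text{a.e.}
\]
So there are Borel functions $\kappa_k:E\to[0,1]$ with $m_0=\kappa_0\cdot(a-a\h P_h)$ and $m_k=\kappa_k\cdot(m_{k-1}\h P_h)$ a.e. We use them as survival probabilities: put $Z^n_s=1$ for $s<0$ and
\[
Z^n_s=Z^n_{s-h}\,\kappa_k(X_s)\qquad\text{for } kh\le s<(k+1)h .
\]
We claim that, for all Borel $\varphi\ge0$,
\begin{equation}\label{eq:block}
\E^\mu\int_{kh}^{(k+1)h}Z^n_s\,\varphi(X_s)\dd s=\int m_k\,\varphi\dd\xi .
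\end{equation}
For $k=0$ this holds because $a-a\h P_h$ is a density of $\int_0^h\mu P_s\dd s$. For $k\ge1$, the Markov property, induction and duality show that the left side equals
\[
\E^\mu\int_{(k-1)h}^{kh}Z^n_s\,P_h(\kappa_k\varphi)(X_s)\dd s=\int m_{k-1}\,P_h(\kappa_k\varphi)\dd\xi=\int(m_{k-1}\h P_h)\,\kappa_k\varphi\dd\xi=\int m_k\,\varphi\dd\xi .
\]
Now let $t=kh$, $\mu U(B)<\infty$ and $g\in\G$. Summing \eqref{eq:block} gives $\E^\mu\int_0^tZ^n_s\ind_B(X_s)\dd s=\int_B(a-f_k)\dd\xi$. Hence
\[
\int_Bb\dd\xi\ \le\ \mu U(B)-\E^\mu\int_0^tZ^n_s\,\ind_B(X_s)\dd s\ \le\ \int_Bg(t,\cdot)\dd\xi .
\]
For a given dyadic $t\ge0$ these bounds hold for all large $n$, and they are preserved by convex combinations. So the time $S$ of Lemma~\ref{lem:compact} satisfies
\begin{equation}\label{eq:sandwich}
b\le v_{t\wedge S}\le g(t,\cdot)\quad\text{a.e.,}\qquad\text{for every dyadic } t\ge0\text{ and every } g\in\G .
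\end{equation}

The function $g(t,\cdot)=b+v_{t^+}$ belongs to $\G$, by Lemma~\ref{lem:exc} for the constant time $\infty$. With this choice, integrate \eqref{eq:sandwich} over a set $B$ with $\mu U(B)<\infty$ and let $t\to\infty$. Since $\int_Bv_t\dd\xi\to0$, we get $\mu P_SU=\nu U$, and so $\mu P_S=\nu$ by (P4). Lemma~\ref{lem:exc} now gives $g_S\in\G$, that is, $f\le g_S$.

Conversely, let $g\in\G$. For $t\le0$ we have $g(t,\cdot)\ge a=g_S(t,\cdot)$. For $t>0$ and dyadic $s\in[0,t)$, \eqref{eq:sandwich} and the absolute continuity of $\h P_{t-s}$ give, everywhere on $E$,
\[
g(t,\cdot)\ge g(s,\cdot)\h P_{t-s}\ge g_S(s,\cdot)\h P_{t-s}.
\]
As $s\uparrow t$, the right side tends to $g_S(t,\cdot)$ by Lemma~\ref{lem:exc}. Hence $f\ge g_S$.
\end{proof}

\subsection{Free boundary characterisation}
From now on, $S$ is any stopping time with $\mu P_S=\nu$ and $g_S=f$, and $R$ is the contact set in item 3. By Lemma~\ref{lem:exc}, $f$ is Borel, non-increasing in $t$ and at least $b$. Hence $R$ is a Borel Root barrier. Its sections $R_t=\{v_{t\wedge S}\le b\}$ are cofinely closed by (P1). Define the Borel function $\rho(x)=\inf\{t>0:x\in R_t\}$, with $\rho(\Delta)=\infty$, and put
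\[
T^+=\inf\{t>0:\rho(X_t)\le t\},\qquad T^-=\inf\{t>0:\rho(X_t)<t\}.
\]
Then $T^+\le T_R\le T^-$. We show first that these three times coincide, and then that $S$ lies between the outer two.

\begin{lemma}\label{lem:shake}
$T^+=T^-$ almost surely.
\end{lemma}
\begin{proof}
Let $H^+_s=\inf\{t>0:\rho(X_t)\le s+t\}$, and define $H^-_s$ in the same way with a strict inequality. Then $H^-_{s+\varepsilon}\le H^+_s\le H^-_s$ for $\varepsilon>0$. Let $\xi'$ be a finite measure equivalent to $\xi$. The function $s\mapsto\E^{\xi'}[\exp(-H^-_s)]$ is monotone, and at each of its continuity points $s>0$ we get $H^+_s=H^-_s$, $\P^{\xi'}$-a.s. As $\mu P_s\ll\xi'$, the Markov property at such a time $s$ yields
\[
\inf\{t>s:\rho(X_t)\le t\}=\inf\{t>s:\rho(X_t)<t\}\qquad\P^\mu\text{-a.s.}
\]
Let $s\downarrow0$ along a sequence of continuity points.
\end{proof}

\begin{proposition}\label{prop:upper}
$S\wedge\zeta\le T^-$ almost surely.
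\end{proposition}
\begin{proof}
Fix $q>0$ and put $B=R_q$. Let $\sigma\le\sigma'$ be the hitting times of $B$ after $q\wedge S$ and after $S$:
\[
\sigma=(q\wedge S)+T_B\circ\theta_{q\wedge S},\qquad\sigma'=S+T_B\circ\theta_S .
\]
On $B$ we have $v_{q\wedge S}=b=v_S$, and $\h P_B$ is carried by $B$. So \eqref{eq:shift} gives
\[
v_\sigma=v_{q\wedge S}\h P_B=v_S\h P_B=v_{\sigma'} .
\]
By \eqref{eq:order}, $\sigma\wedge\zeta=\sigma'\wedge\zeta\ge S\wedge\zeta$ a.s. Therefore, almost surely, for all rational $q>0$, the path does not visit $R_q$ at any time $t$ with $q<t<S\wedge\zeta$. This rules out $\rho(X_t)<t<S\wedge\zeta$, since then $X_t\in R_q$ for every rational $q\in(\rho(X_t),t)$.
\end{proof}

\begin{proposition}\label{prop:lower}
$T^+\le S$ almost surely on $\{S<\zeta\}$.
\end{proposition}
\begin{proof}
Fix $q>0$ and $\lambda\in(0,1)$, and let $C=\{\lambda f(q,\cdot)\le b\}$, a cofinely closed set. We delay $S$ until the process hits $C$. Put
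\[
\sigma=q\wedge S,\qquad\sigma'=q\wedge(S+T_C\circ\theta_S),\qquad w=\lambda v_\sigma+(1-\lambda)v_{\sigma'},
\]
and note that $v_\sigma=f(q,\cdot)$. The path avoids $C$ strictly between $\sigma$ and $\sigma'$, so \eqref{eq:occ} gives $w=v_\sigma\ge b$ a.e.\ on $C$. Outside $C$ we have $w\ge\lambda v_\sigma>b$. By (P1), $w\ge b$ everywhere. Lemma~\ref{lem:exc} then shows that
\[
\lambda g_\sigma+(1-\lambda)g_{\sigma'}\in\G .
\]
At time $q$ this function equals $w$, so the definition of $f$ gives $w\ge f(q,\cdot)=v_\sigma$. Hence $v_{\sigma'}\ge v_\sigma$ a.e., and $\sigma\wedge\zeta=\sigma'\wedge\zeta$ a.s.\ by \eqref{eq:order}.

Thus, almost surely on $\{S<q\wedge\zeta\}$, the delay $T_C\circ\theta_S$ is zero, and so $X_S\in C^r$ by the strong Markov property. The law $\nu$ of $X_S$ does not charge the semipolar set $C^r\setminus C$, see (P3). Hence $X_S\in C$ a.s.\ on this event. Letting $\lambda\uparrow1$ along a sequence, we get $X_S\in R_q$ a.s.\ on $\{S<q\wedge\zeta\}$. As this holds for all rational $q>0$,
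\[
\rho(X_S)\le S\qquad\text{a.s.\ on }\{S<\zeta\}.
\]
On $\{0<S<\zeta\}$ this gives $T^+\le S$. On $\{S=0\}$ it says that $X_S$ lies in $A=\{\rho=0\}$. Since $\nu(A\setminus A^r)=0$ by (P3), we have $X_0=X_S\in A^r$, and so $T^+\le T_A=0$, a.s.\ on $\{S=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:shake} and Propositions~\ref{prop:upper} and~\ref{prop:lower}, every stopping time $S$ with $\mu P_S=\nu$ and $g_S=f$ satisfies
\begin{equation}\label{eq:final}
S\wedge\zeta=T_R\wedge\zeta\qquad\text{a.s.}
\end{equation}
Such an $S$ exists by Proposition~\ref{prop:exist}. Hence $\mu P_{T_R}=\nu$ and $g_{T_R}=f$, which proves the embedding property and items 1 and 3.

For item 2, let $S$ be any stopping time with $\mu P_S=\nu$. Then $g_S\in\G$ by Lemma~\ref{lem:exc}, so $g_S\ge f=g_{T_R}$. Integrating over $B$ gives the inequality. If equality holds for all $t$ and $B$, then $g_S=f$ by (P1), and \eqref{eq:final} applies.
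\end{proof}

\end{document}
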